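\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\CRW}{\mathtt{C}_{\mathrm{RW}}}
\newcommand{\runin}[1]{\par\smallskip\noindent\underline{#1}\ }

\title[The multifractal spectrum of BRWs on free groups]{A short proof of the multifractal spectrum of branching random walks on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

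\begin{document}

\begin{abstract}
The trajectories of a transient symmetric branching random walk on a free group converge to a random set of ends. Lai, Ma and Wang computed, simultaneously for all speeds $\alpha$, the Hausdorff dimension of the set of ends reached at speed $\alpha$. We give a short proof of their theorem, including the critical case and the extreme speeds, and of their two theorems on oscillating speeds. The lower bound rests on one second moment estimate and on a percolation argument, which reduces the problem to finding a single trajectory. The offspring distribution needs only a finite mean, in place of an exponential moment.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\F$ be the free group of rank $d\ge2$, with identity $e$, standard symmetric generating set $\A$ and word length $|\cdot|$. Let $\mu$ be a probability measure on $\A\cup\{e\}$ with $\mu(b)=\mu(b^{-1})>0$ for all $b\in\A$. A branching random walk (BRW) on $\F$ has two ingredients.
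\begin{enumerate}[(i)]
\item The particles form a Galton--Watson tree $\T$ with root $\emptyset$. Every particle has at least one child, and the mean number of children is $r\in(1,\infty)$.
\item The root sits at $V(\emptyset)=e$, and a child $u$ of $v$ sits at $V(u)=V(v)Y_u$. Given $\T$, the steps $Y_u$ are independent with law $\mu$.
\end{enumerate}

Write $(Z_n)$ for the random walk with step law $\mu$ started at $e$, and $p_n(x,y)$ for its transition probabilities. Define $R>1$ by $R^{-1}=\limsup_n p_n(e,e)^{1/n}$. The BRW visits every site infinitely often if $r>R$, and finitely often if $r\le R$ \cite{BP94,GM06}. In the second case the trajectory $(V(t_n))$ along each ray $t\in\partial\T$ converges to an end $V(t)\in\partial\F$. These ends form the \emph{limit set} $\Lambda_r$, whose Hausdorff dimension was found by Hueter and Lalley \cite{HL00}.

Lai, Ma and Wang \cite{LMW24} decomposed $\Lambda_r$ according to the speed of the trajectories. For $0\le\alpha\le\beta\le1$, put
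\[
E_r(\alpha,\beta)=\Bigl\{t\in\partial\T:\ \liminf_{n\to\infty}\frac{|V(t_n)|}{n}=\alpha,\ \limsup_{n\to\infty}\frac{|V(t_n)|}{n}=\beta\Bigr\}.
\]
For $r\le R$, put $\Lambda_r(\alpha,\beta)=V(E_r(\alpha,\beta))$ and $\Lambda_r(\alpha)=\Lambda_r(\alpha,\alpha)$. Let $L^*$ be the large deviation rate function of $|Z_n|/n$, and set
\[
I(r)=\{q\in[0,1]:L^*(q)\le\ln r\},\qquad h(q)=\frac{\ln r-L^*(q)}{q}.
\]
For $r\le R$, the interval $I(r)$ contains $0$ only when $r=R$, and then $h(0)$ stands for $-(L^*)'(0)$. The main theorem of \cite{LMW24} is the following.

\begin{theorem}\label{thm1}
Let $1<r\le R$. Almost surely, for all $\alpha\in[0,1]$ at once, $\Lambda_r(\alpha)\neq\varnothing$ exactly when $\alpha\in I(r)$, and then
\[
\dimH\Lambda_r(\alpha)=h(\alpha).
\]
Moreover, $\dimH\Lambda_r=\max_{\alpha\in I(r)}h(\alpha)=\max_{\alpha\in I(r)}\dimH\Lambda_r(\alpha)$ almost surely.
\end{theorem}

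The maximum is attained only at positive speeds when $r<R$, and it is attained at speed $0$ when $r=R$. Our purpose is to give a short proof of Theorem~\ref{thm1}. With a few additional paragraphs, the argument also yields the other two theorems of \cite{LMW24}. Call $\mu$ \emph{isotropic} if it is constant on $\A$.

\begin{theorem}\label{thm2}
Let $1<r\le R$. Almost surely, for all $0\le\alpha\le\beta\le1$ at once, $\Lambda_r(\alpha,\beta)\ne\varnothing$ exactly when $[\alpha,\beta]\subset I(r)$, and then
\[
\min\{h(\alpha),h(\beta)\}\le\dimH\Lambda_r(\alpha,\beta)\le h(\alpha).
\]
If $\mu$ is isotropic, the first inequality is an equality.
\end{theorem}

The third theorem concerns the genealogical boundary and does not require transience. Let $\CRW$ be the almost sure limit of $|Z_n|/n$, which exists by the subadditive ergodic theorem.

\begin{theorem}\label{thm3}
Let $1<r<\infty$. Almost surely, for all $0\le\alpha\le\beta\le1$ at once, $E_r(\alpha,\beta)\ne\varnothing$ exactly when $[\alpha,\beta]\subset I(r)$. In that case it is dense in $\partial\T$, and
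\[
\dimH E_r(\alpha,\beta)=\ln r-\max\{L^*(\alpha),L^*(\beta)\}.
\]
Moreover, $\dimH\partial\T=\dimH E_r(\CRW,\CRW)$ almost surely.
\end{theorem}

In \cite{LMW24} the offspring distribution is assumed to have an exponential moment, and Section~6 of that paper asks whether this can be relaxed to a finite variance. We use only the finiteness of the mean.

\subsection{Related work}
Limit sets of BRWs have been studied on trees \cite{Lig96,HL00}, on free products \cite{CGM12}, and on hyperbolic and relatively hyperbolic groups \cite{SWX23,DWY22}. Recent papers treat extremal speeds on free products \cite{KKKS26} and the entropy of the empirical distribution of the particles \cite{BKKS26}. The Euclidean model for Theorem~\ref{thm3} is due to Attia and Barral \cite{AB14}. We know of no earlier proof of Theorem~\ref{thm1} other than that of \cite{LMW24}.

The individual tools used below are classical. Embedded Galton--Watson trees go back to Kingman \cite{Kin75} and Biggins \cite{Big77}, and were applied to limit sets in \cite{HL00}. Testing dimension by percolation is due to Hawkes \cite{Haw81} and Lyons \cite{Lyo90}. Attia and Barral \cite{AB22} use percolation to bound the dimensions of a whole family of inhomogeneous Mandelbrot measures at once. Second moment bounds for the probability of visiting a site appear in \cite{SWX23}. Restricting to words that concatenate without cancellation is a standard device; see \cite{Cor21}.

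From \cite{LMW24} we take the covers in \S\ref{sec-speeds} and \S\ref{sec-iso}, the idea of keeping one particle per site, and the alternation of speeds. What differs is the count of occupied sites, the way uniformity in $\alpha$ is obtained, and the estimates at speed zero and in the isotropic case.

\subsection{Overview of the proofs}
About $e^{n(\ln r-L^*(q))}=e^{qn\,h(q)}$ particles of generation $n$ are expected at distance about $qn$ from $e$. All three theorems say that this count predicts the dimension.

\runin{Upper bounds.} For positive speeds, the first moment gives a cover directly. For speed zero at $r=R$, one must sum over all arrival times at a given sphere. The first passage generating functions are supermultiplicative, so it suffices to treat bounded times, where the large deviation principle applies.

\runin{Occupied sites.} The lower bound requires many distinct sites, not just many particles. Since $r^kp_k(x,y)\le1$ when $r\le R$, a second moment computation shows that the expected numbers of sites and of particles have the same exponential order. This one estimate, Lemma~\ref{lem-sites}, takes the place of the sample path large deviations, the bootstrap and the bound on maximal occupation in \cite[Section~4]{LMW24}.

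\runin{Lower bounds.} Keep each edge of the Cayley tree with probability $e^{-\theta}$. A set that contains an eventually open ray with positive probability has dimension at least $\theta$. So it is enough to find \emph{one} trajectory of speed $\alpha$ whose limit is eventually open. If $h(\alpha)>\theta$, there are supercritical embedded Galton--Watson trees that use only open edges and have rational speeds arbitrarily close to $\alpha$. An infinite tree of one such type contains roots of infinite trees of every other type. We follow one tree for a long time, switch to the next, and continue in this way. There are only countably many types, so one null set serves for all $\alpha$.

\medskip\noindent\textbf{Notation convention.} The letters $c$ and $C$ denote positive constants that may change from line to line. We put $\kappa=\min_{b\in\A}\mu(b)$.

\section{Preliminaries}

This section fixes notation, states the three results on random walks that we quote, and recalls how Hausdorff dimension is estimated on a tree.

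\subsection{Free groups and trees}
We identify $\F$ with its Cayley tree, rooted at $e$. In a locally finite rooted tree $X$, write $|x|$ for the depth of a vertex $x$, and $X_n$ for the set of vertices of depth $n$. The boundary $\partial X$ is the set of rays from the root, and the \emph{shadow} $[x]$ is the set of rays through $x$. Two rays that separate at depth $n$ are at distance $e^{-n}$.

Fix a letter $a\in\A$. Let $W_m$ be the set of reduced words of length $m$ that begin and end with $a$. Such words concatenate without cancellation. For each $x\ne e$, choose letters $b,b'$ such that
\begin{equation}\label{eq-pad}
\bar x=a\,b\,x\,b'a
\end{equation}
is reduced. This is possible because each of $b,b'$ must avoid at most two values. For $m\ge1$, the map $x\mapsto\bar x$ is an injection of $\F_m$ into $W_{m+4}$.

\subsection{Random walks on free groups}
We use the following standard results.
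\begin{enumerate}[(A)]
\item The transition operator has norm $1/R<1$ on $\ell^2(\F)$ \cite{Kes59}. Hence
\begin{equation}\label{eq-kesten}
p_n(x,y)\le\|p_n(x,\cdot)\|_2\le R^{-n}.
\end{equation}
\item For all $x,y\in\F$, we have $\sum_nR^np_n(x,y)<\infty$ \cite[Theorem~7.8]{Woe00}.
\item There is a convex lower semicontinuous function $L^*$, with values in $[0,\infty]$, such that for every closed set $J$ and every open set $O$,
\[
\limsup_{n\to\infty}\frac1n\ln\P\Bigl(\frac{|Z_n|}n\in J\Bigr)\le-\inf_JL^*,\qquad
\liminf_{n\to\infty}\frac1n\ln\P\Bigl(\frac{|Z_n|}n\in O\Bigr)\ge-\inf_OL^*.
\]
See \cite[Theorem~7.2]{Lal93}, and \cite[Corollary~1.5]{Cor21} for this form, which needs no aperiodicity.
\end{enumerate}
Fact (B) serves only to define $\Lambda_r$, and (C) is the definition of $L^*$.

\begin{lemma}\label{lem-rate}
The function $L^*$ is finite and continuous on $[0,1]$. It satisfies $L^*(0)=\ln R$, $L^*(\CRW)=0$ and $L^*(q)\ge\ln R-q\ln(2d)$. Uniformly in $0\le m\le n$,
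\begin{equation}\label{eq-unif}
\P(|Z_n|=m)\le\exp\{-nL^*(m/n)+o(n)\}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the upper bound in (C) to $\{0\}$, to $\{1\}$ and to small intervals around $\CRW$. This gives $L^*(0)\le\ln R$, $L^*(1)\le-\ln\kappa$ and $L^*(\CRW)=0$. So $L^*$ is finite on $[0,1]$, and it is continuous there because it is convex and lower semicontinuous. By \eqref{eq-kesten}, $\P(|Z_n|<qn)\le(2d)^{qn+1}R^{-n}$. The lower bound in (C) then gives $L^*(q)\ge\ln R-q\ln(2d)$. For \eqref{eq-unif}, cover $[0,1]$ by finitely many closed intervals on which $L^*$ varies by less than $\epsilon$, and apply (C) to each.
\end{proof}

In particular $\CRW>0$. By convexity,
\begin{equation}\label{eq-dense}
\{q\in(0,1]:L^*(q)<\ln r\}\ \text{ is dense in }I(r).
\end{equation}
If $r=R$, then $h$ is nonincreasing on $(0,1]$ and at most $\ln(2d)$, so $h(0)=\lim_{q\downarrow0}h(q)$ is finite. Thus for every $r\le R$ the function $h$ is continuous and nonnegative on $I(r)$. Put $H=\max_{I(r)}h$. Then $H=h(0)$ if $r=R$, and for every $r\le R$,
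\begin{equation}\label{eq-H}
\ln r-L^*(q)\le Hq\qquad(0\le q\le1).
\end{equation}

Finally, let $T_x=\inf\{n\ge0:Z_n=x\}$ and $F_x(z)=\sum_nz^n\P(T_x=n)$. If $|xy|=|x|+|y|$, the walk must visit $x$ before $xy$, so $F_{xy}=F_xF_y$.

\subsection{Branching random walks on free groups}
We label particles by finite sequences of integers, in the usual way. The expected number of particles of $\T_n$ whose trajectory has a given property is $r^n$ times the probability that $(Z_k)_{k\le n}$ has it. Counting the particles that are the first in their ancestral line to visit $x$, we get
\begin{equation}\label{eq-visit}
\P(\text{the BRW visits }x)\le F_x(r).
\end{equation}
If $r\le R$, then by (B) each site is visited by finitely many particles. Hence every trajectory converges to an end, and it visits every prefix of that end.

\subsection{Hausdorff dimension}
A subset of $\partial X$ of diameter at most $e^{-n}$ lies in a shadow of depth $n$. So dimension can be computed from covers by shadows, with $[x]$ given the weight $e^{-\theta|x|}$. In particular, for $\theta>0$ and any countable family of vertices $x_i$,
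\begin{equation}\label{eq-cover}
\sum_ie^{-\theta|x_i|}<\infty\quad\Longrightarrow\quad
\dimH\{\omega:\omega\in[x_i]\text{ for infinitely many }i\}\le\theta.
\end{equation}
For lower bounds we use the easy half of the percolation criterion of \cite{Haw81,Lyo90}.

\begin{lemma}\label{lem-perc}
Declare the edges of $X$ open independently with probability $e^{-\theta}$. Call a ray \emph{eventually open} if all but finitely many of its edges are open. If $A\subset\partial X$ is a fixed set with $\dimH A<\theta$, then almost surely no ray in $A$ is eventually open.
\end{lemma}

\begin{proof}
Fix $k$ and $0<\epsilon<e^{-\theta k}$. Cover $A$ by shadows $[x_i]$ with $\sum_ie^{-\theta|x_i|}<\epsilon$, so that all $|x_i|>k$. If a ray in $A$ is open beyond depth $k$, then for some $i$ the last $|x_i|-k$ edges leading to $x_i$ are open. This has probability at most $e^{\theta k}\epsilon$. Let $\epsilon\to0$, and take the union over $k$.
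\end{proof}

\section{Proof of the Upper Bound}

\subsection{Prescribed speeds}\label{sec-speeds}
A \emph{window} is a closed interval $J\subset[0,1]$ with rational endpoints. It is a window \emph{around} $q$ if it is a neighbourhood of $q$ in $[0,1]$. Put
\[
\U(J)=\{u\in\T\setminus\{\emptyset\}:|V(u)|/|u|\in J\},\qquad g(J)=\ln r-\min_JL^*.
\]
As a window around $q$ shrinks, $g(J)\to\ln r-L^*(q)$. By (C),
\begin{equation}\label{eq-first}
\E\sum_{u\in\U(J)}e^{-s|u|}=\sum_{n\ge1}e^{-sn}r^n\,\P(|Z_n|/n\in J)<\infty\qquad\text{if }s>g(J).
\end{equation}

\begin{lemma}\label{lem-upper}
Almost surely, the following hold for all $0\le\alpha\le\beta\le1$.
\begin{enumerate}[(i)]
\item If $[\alpha,\beta]\not\subset I(r)$, then $E_r(\alpha,\beta)=\varnothing$.
\item If $[\alpha,\beta]\subset I(r)$, then $\dimH E_r(\alpha,\beta)\le\ln r-\max\{L^*(\alpha),L^*(\beta)\}$.
\item If $[\alpha,\beta]\subset I(r)$, $r\le R$ and $\alpha>0$, then $\dimH\Lambda_r(\alpha,\beta)\le h(\alpha)$.
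\end{enumerate}
\end{lemma}

\begin{proof}
We work on the almost sure event that the random sum in \eqref{eq-first} is finite for all windows $J$ and all rational $s>g(J)$. Let $J$ be a window around $q\in\{\alpha,\beta\}$. Every ray in $E_r(\alpha,\beta)$ passes through infinitely many particles of $\U(J)$. If $q\notin I(r)$, we may take $g(J)<0=s$, so $\U(J)$ is finite. This proves (i). Part (ii) follows from \eqref{eq-cover} by shrinking $J$.

For (iii), let $\theta>h(\alpha)$. Choose a window $J$ around $\alpha$ and a rational $s$ with $g(J)<s<\theta\min J$. Then $\sum_{u\in\U(J)}e^{-\theta|V(u)|}<\infty$. Let $t\in E_r(\alpha,\beta)$ and $\omega=V(t)$. Given $n$, let $n'\ge n$ be the first time at which $V(t_{n'})$ is a prefix of $\omega$. This prefix is the longest common prefix of $V(t_n)$ and $\omega$, so
\[
|V(t_{n'})|/n'\le|V(t_n)|/n.
\]
Let $n\to\infty$ along a sequence on which the right side tends to $\alpha$. Since $\alpha$ is the lower limit, the left side also tends to $\alpha$. Hence $\omega\in[V(u)]$ for infinitely many $u\in\U(J)$, and \eqref{eq-cover} applies.
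\end{proof}

\subsection{The whole limit set and speed zero}
The next lemma supplies the remaining case $\alpha=0$, in which $r=R$ and $h(0)=H$.

\begin{lemma}\label{lem-whole}
If $r\le R$, then $\dimH\Lambda_r\le H$ almost surely.
\end{lemma}

\begin{proof}
Fix $m,N\ge1$ and put $U=\sum_{x\in W_m}\sum_{n\le N}r^n\P(T_x=n)$. For $x_1,\dots,x_k\in W_m$, the product $\prod_i\P(T_{x_i}=n_i)$ is the probability that the walk first reaches $x_1\cdots x_i$ at time $n_1+\dots+n_i$, for every $i\le k$. For a fixed total time $n=n_1+\dots+n_k$, these events are disjoint, and each implies $|Z_n|=km$. By \eqref{eq-unif} and \eqref{eq-H},
\[
U^k\le\sum_{n=km}^{kN}r^n\,\P(|Z_n|=km)\le e^{Hkm+o(k)}\qquad(k\to\infty).
\]
So $U\le e^{Hm}$. Letting $N\to\infty$ gives $\sum_{x\in W_m}F_x(r)\le e^{Hm}$. By \eqref{eq-pad} we have $F_{\bar x}(r)\ge\kappa^4F_x(r)$, and therefore
\begin{equation}\label{eq-sphere}
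\sum_{x\in\F_m}F_x(r)\le Ce^{Hm}.
\end{equation}
Let $\theta>H$. By \eqref{eq-visit} and \eqref{eq-sphere}, the sum of $e^{-\theta|x|}$ over the visited sites $x$ has finite mean. All prefixes of a point of $\Lambda_r$ are visited, so \eqref{eq-cover} gives $\dimH\Lambda_r\le\theta$ almost surely.
\end{proof}

\subsection{The isotropic case}\label{sec-iso}
This subsection is needed only for the last assertion of Theorem~\ref{thm2}.

\begin{lemma}\label{lem-iso}
Let $\mu$ be isotropic and $r\le R$. Almost surely, $\dimH\Lambda_r(\alpha,\beta)\le h(\beta)$ for all $[\alpha,\beta]\subset I(r)$.
\end{lemma}

\begin{proof}
Put $\theta_*=\frac12\ln(2d-1)$. By isotropy, $F_x(z)=F_a(z)^{|x|}$. For $0<z<R$, the function $x\mapsto F_x(z)$ is at most $\sum_nz^np_n(e,\cdot)$, which lies in $\ell^2(\F)$ by \eqref{eq-kesten}. Thus $(2d-1)F_a(z)^2<1$, and letting $z\uparrow r$ gives $F_a(r)\le e^{-\theta_*}$. So \eqref{eq-sphere} holds with $\theta_*$ in place of $H$, and $\dimH\Lambda_r\le\theta_*$ almost surely. We may therefore assume that $h(\beta)<\theta_*$ and, by Lemma~\ref{lem-whole}, that $\beta>0$.

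Let $\pi(u)$ be the longest common prefix of the positions of $u$ and all its descendants. Then $V(t)\in[\pi(u)]$ for every ray $t$ through $u$. If $|\pi(u)|=|V(u)|-k$, the BRW issued from $u$ visits the prefix of $V(u)$ of that length. Given the first $|u|$ generations, this has probability at most $e^{-\theta_*k}$, by \eqref{eq-visit}. So for $0<\theta<\theta_*$, the conditional mean of $e^{-\theta|\pi(u)|}$ is at most $Ce^{-\theta|V(u)|}$, where $C=\sum_{k\ge0}e^{(\theta-\theta_*)k}$.

By \eqref{eq-first}, almost surely $\sum_{u\in\U(J)}e^{-\theta|\pi(u)|}<\infty$ for all rational $\theta\in(0,\theta_*)$ and all windows $J$ with $g(J)<\theta\min J$. If $\theta>h(\beta)$, every small window around $\beta$ qualifies. Each point of $\Lambda_r(\alpha,\beta)$ then lies in $[\pi(u)]$ for infinitely many $u\in\U(J)$, and \eqref{eq-cover} applies.
\end{proof}

\section{Occupied Sites}

Let $f_n(x)$ be the probability that some particle of $\T_n$ sits at $x$. It is at most $r^np_n(e,x)$. In the transient regime this bound is sharp on the exponential scale.

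\begin{lemma}\label{lem-sites}
Let $r\le R$. For every $\epsilon>0$ there is $c>0$ such that
\[
f_n(x)\ge c\,e^{-\epsilon n}\,r^np_n(e,x)\qquad\text{for all }n\ge1,\ x\in\F.
\]
\end{lemma}

\begin{proof}
Keep only the first $K$ children of each particle. Choose $K$ so large that the new mean offspring number $\rho\in[1,r]$ exceeds $re^{-\epsilon}$. Let $N$ count the remaining particles of generation $n$ that sit at $x$, so that $\E N=\rho^np_n(e,x)$.

For $1\le k\le n$, consider the ordered pairs of remaining particles of generation $n$ whose last common ancestor is in generation $n-k$. Their expected number is at most $\rho^{n-k}\cdot K\rho\cdot\rho^{2k-2}\le K\rho^{n+k}$. Given the tree, both members of such a pair sit at $x$ with probability
\[
\sum_yp_{n-k}(e,y)\,p_k(y,x)^2\le R^{-k}p_n(e,x),
\]
by \eqref{eq-kesten}. Since $\rho\le R$,
\[
\E N^2\le\Bigl(1+K\sum_{k=1}^n(\rho/R)^k\Bigr)\E N\le(1+Kn)\,\E N.
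\]
The Cauchy--Schwarz inequality gives $f_n(x)\ge\P(N\ge1)\ge\rho^np_n(e,x)/(1+Kn)$.
\end{proof}

\begin{corollary}\label{cor-blocks}
For each $q\in(0,1]$ there are integers $m(n)$ with $m(n)/n\to q$ and
\begin{equation}\label{eq-particles}
\P(Z_n\in W_{m(n)})\ge e^{-nL^*(q)-o(n)}.
\end{equation}
If $r\le R$, they also satisfy
\begin{equation}\label{eq-sites}
\sum_{x\in W_{m(n)}}f_n(x)\ge e^{n(\ln r-L^*(q))-o(n)}.
\end{equation}
\end{corollary}

\begin{proof}
The length $|Z_n|$ takes at most $n+1$ values. So the lower bound in (C), applied to shrinking neighbourhoods of $q$, gives integers $\ell(n)$ with $\ell(n)/n\to q$ and $\P(|Z_n|=\ell(n))\ge e^{-nL^*(q)-o(n)}$. By \eqref{eq-pad}, $p_{n+4}(e,\bar x)\ge\kappa^4p_n(e,x)$. Hence \eqref{eq-particles} holds with $m(n+4)=\ell(n)+4$. Lemma~\ref{lem-sites} then gives \eqref{eq-sites}.
\end{proof}

\section{Proof of the Lower Bound}

\subsection{Lower bound in Theorems \ref{thm1} and \ref{thm2}}
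Let $r\le R$ and fix $\theta\ge0$. Independently of the BRW, open each edge of the Cayley tree with probability $e^{-\theta}$. Let $\Q$ be the law of this percolation.

A \emph{type} is a pair of integers $\tau=(n,m)$ with $1\le m\le n$. Its \emph{speed} is $m/n$. We call it \emph{supercritical} if
\[
M(\tau):=e^{-\theta m}\sum_{x\in W_m}f_n(x)>1.
\]
Let $S_\theta$ be the closure of the set of speeds of supercritical types. By \eqref{eq-sites}, it contains every $q\in(0,1]$ with $\ln r-L^*(q)>\theta q$. The continuity of $h$ and \eqref{eq-dense} therefore give
\begin{equation}\label{eq-S}
S_\theta\supset\{q\in I(r):h(q)>\theta\},\qquad S_0\supset I(r).
\end{equation}

\begin{proposition}\label{prop-lower}
Almost surely, for all $\alpha\le\beta$ in $S_\theta$, the set $\Lambda_r(\alpha,\beta)$ is nonempty and has dimension at least $\theta$.
\end{proposition}

\begin{proof}
We may assume that a supercritical type exists, and we fix one, $\tau_1=(n_1,m_1)$. In Steps 1 and 2, probabilities refer to $\P\otimes\Q$.

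\runin{\emph{Step 1: Embedded trees.}}
Let $v$ be a particle and $\tau=(n,m)$ a type. Consider each $x\in W_m$ such that the geodesic from $V(v)$ to $V(v)x$ is open, and such that some descendant of $v$ in generation $|v|+n$ sits at $V(v)x$. For each such $x$, call the lexicographically first such descendant a \emph{$\tau$-child} of $v$. Iterating this rule defines a tree $\T^\tau(v)$ rooted at $v$.

Let $\F^+$ be the subtree of $\F$ spanned by $e$ and the words that begin with $a$. The trees $\T^\tau(v)$, for all types $\tau$, depend only on the genealogy and the steps below $v$ and on the edges of $V(v)\F^+$. Translate those edges by $V(v)^{-1}$, and call this information the \emph{data} of $v$. Given that $v\in\T$, its data have the same law as those of the root.

Generation $k$ of $\T^\tau(v)$ is determined by the first $|v|+kn$ generations of the BRW and by the edges in the ball of radius $km$ around $V(v)$. Its members sit at points $V(v)w$, for \emph{distinct} words $w\in W_{km}$. Since $w$ ends with $a$, every word in $w\F^+$ has $w$ as a prefix. So the subtrees $V(v)w\F^+$ are pairwise disjoint, and they have no edge in that ball. Conditionally on those generations and edges, the members of generation $k$ therefore have independent data, each distributed like the data of the root.

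In particular, $\T^\tau(v)$ is a Galton--Watson tree with mean offspring number $M(\tau)$. Call $v$ \emph{$\tau$-viable} if this tree is infinite. If $\tau$ is supercritical, this has probability $\gamma_\tau>0$.

\runin{\emph{Step 2: Switching.}}
We claim that almost surely, for all particles $v$ and all supercritical types $\sigma$ and $\tau$,
\begin{equation}\label{eq-switch}
v\text{ is $\tau$-viable}\quad\Longrightarrow\quad\T^\tau(v)\text{ contains infinitely many $\sigma$-viable particles.}
\end{equation}
By countability, we may fix $v,\sigma,\tau$ and condition on $v\in\T$. Let $N_k$ be the size of generation $k$ of $\T^\tau(v)$. Let $A_k$ be the event that this generation contains no $\sigma$-viable particle. By Step 1, the event $A_k\cap\{N_k\ge\ell\}$ has probability at most $(1-\gamma_\sigma)^\ell$, for every $\ell$. On the event $G$ that $v$ is $\tau$-viable, $N_k\to\infty$ almost surely. So the probability of $A_k\cap G$ tends to $0$. By Fatou's lemma, almost surely on $G$ infinitely many of the $A_k$ fail. This proves the claim.

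\runin{\emph{Step 3: One trajectory.}}
This step is deterministic. Suppose that \eqref{eq-switch} holds and that some particle $v_0$ is $\tau_1$-viable. Let $\alpha\le\beta$ belong to $S_\theta$. We show that $\Lambda_r(\alpha,\beta)$ contains an eventually open ray.

Choose supercritical types $\tau_j=(n_j,m_j)$, $j\ge2$, whose speeds $q_j=m_j/n_j$ tend to $\alpha$ along odd $j$ and to $\beta$ along even $j$. Put $q_1=m_1/n_1$ and $k_0=|v_0|$. By \eqref{eq-switch}, for $j=1,2,\dots$ we can choose a $\tau_{j+1}$-viable particle $v_j\in\T^{\tau_j}(v_{j-1})$ so late that
\begin{equation}\label{eq-late}
k_j:=|v_j|\ge j\,(k_{j-1}+n_{j+1}).
\end{equation}
Let $t$ be the ray through all the $v_j$. Beyond $v_0$, it is made of \emph{blocks}, each leading from a particle to one of its $\tau_j$-children. The displacements of the blocks concatenate without cancellation, so they trace an open geodesic ray from $V(v_0)$ to $V(t)$. Hence $V(t)$ is eventually open.

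Let $D(k)$ be the distance from $V(v_0)$ to $V(t_k)$. It differs from $|V(t_k)|$ by a bounded amount. For $k_{j-1}\le k\le k_j$,
\[
\bigl|D(k)-D(k_{j-1})-q_j(k-k_{j-1})\bigr|\le n_j,
\]
because the left side is $2$-Lipschitz in $k$ and vanishes at the ends of the blocks. At $k=k_j$ it vanishes, so
\[
\bigl|D(k_j)/k_j-q_j\bigr|\le k_{j-1}/k_j\le1/j.
\]
For $j\ge2$ and $k_{j-1}\le k\le k_j$, the ratio $D(k)/k$ lies within $n_j/k_{j-1}$ of a convex combination of $D(k_{j-1})/k_{j-1}$ and $q_j$. By \eqref{eq-late}, this error is at most $1/(j-1)$. So $D(k)/k$ has lower limit $\alpha$ and upper limit $\beta$, that is, $t\in E_r(\alpha,\beta)$.

\runin{\emph{Step 4: Conclusion.}}
Let $B_v$ be the event, for the BRW alone, that $\Q(v\text{ is $\tau_1$-viable})>0$. Since $\Q$ is translation invariant, $B_v$ depends only on the genealogy and the steps below $v$. Given $\T_k$, the events $B_v$, $v\in\T_k$, are thus independent, and they have the same positive probability. Since $\#\T_k\to\infty$, almost surely some $B_v$ occurs. By Fubini's theorem, for almost every realization of the BRW, \eqref{eq-switch} also holds $\Q$-almost surely.

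Fix a realization with these two properties. By Step 3, there is an event of positive $\Q$-probability on which every set $\Lambda_r(\alpha,\beta)$ with $\alpha\le\beta$ in $S_\theta$ contains an eventually open ray. These sets do not depend on the percolation. So each of them is nonempty and, by Lemma~\ref{lem-perc}, has dimension at least $\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Apply Proposition~\ref{prop-lower} to all rational $\theta\ge0$, and use \eqref{eq-S}. Almost surely, for all $[\alpha,\beta]\subset I(r)$, the set $\Lambda_r(\alpha,\beta)$ is nonempty and has dimension at least $\min\{h(\alpha),h(\beta)\}$. Lemmas \ref{lem-upper}, \ref{lem-whole} and \ref{lem-iso} give the remaining assertions of Theorem~\ref{thm2}.

Taking $\beta=\alpha$ gives the first part of Theorem~\ref{thm1}. The second part holds because $\Lambda_r$ contains every $\Lambda_r(\alpha)$ and has dimension at most $H$.
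\end{proof}

\subsection{Lower bound in Theorem \ref{thm3}}
Now let $r\in(1,\infty)$, and perform the percolation on the edges of $\T$ instead. For $\tau=(n,m)$, the $\tau$-children of $v$ are now \emph{all} its descendants $u$ in generation $|v|+n$ such that $V(u)\in V(v)W_m$ and the path from $v$ to $u$ in $\T$ is open. Their expected number is
\[
M(\tau)=e^{-\theta n}r^n\,\P(Z_n\in W_m).
\]
Define supercritical types and $S_\theta$ from this mean. By \eqref{eq-particles}, the continuity of $L^*$ and \eqref{eq-dense},
\[
S_\theta\supset\{q\in[0,1]:\ln r-L^*(q)>\theta\},\qquad S_0\supset I(r).
\]

The data of $v$ are now the genealogy, the steps and the edge states below $v$. The independence in Step 1 is then the branching property, and Step 2 is unchanged. Step 3 produces a ray of $E_r(\alpha,\beta)$ that passes through $v_0$ and is open beyond $v_0$. Step 4, with Lemma~\ref{lem-perc} applied to $X=\T$, shows that almost surely $E_r(\alpha,\beta)$ is nonempty and has dimension at least $\theta$, for all $\alpha\le\beta$ in $S_\theta$. Letting $\theta$ run over the nonnegative rationals and using Lemma~\ref{lem-upper}, we obtain the emptiness criterion and the dimension formula.

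The argument in Step 4 also shows that almost surely every particle has a descendant $v$ for which $B_v$ occurs. Taking $\theta=0$ and $v_0=v$, we see that each nonempty $E_r(\alpha,\beta)$ meets every shadow, so it is dense. Finally, \eqref{eq-first} with $J=[0,1]$ and \eqref{eq-cover} give $\dimH\partial\T\le\ln r$. Since $L^*(\CRW)=0$, the subset $E_r(\CRW,\CRW)$ attains this value. This proves Theorem~\ref{thm3}.\qed

\section{More questions}

\begin{enumerate}[(i)]
\item For anisotropic $\mu$, Theorem~\ref{thm2} leaves a gap when $h(\beta)<h(\alpha)$. A lemma of \cite{LMW24} closes it under an inequality between two pressure functions, which we have not considered. What is the dimension in general?
\item Lemma~\ref{lem-sites} holds, with the same proof, for every symmetric random walk on a countable group. Can the rest of the argument be adapted to hyperbolic groups? One would need substitutes for the disjoint subtrees in Step 1 and for the supermultiplicativity in Lemma~\ref{lem-whole}.
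\end{enumerate}

\begin{thebibliography}{KKKS26}

\bibitem[AB14]{AB14} N. Attia and J. Barral, Hausdorff and packing spectra, large deviations, and free energy for branching random walks in $\mathbb R^d$, \emph{Comm. Math. Phys.} 331 (2014), 139--187.

\bibitem[AB22]{AB22} N. Attia and J. Barral, Multifractal analysis and Erd\H{o}s--R\'enyi laws of large numbers for branching random walks in $\mathbb R^d$, arXiv:2210.01092.

\bibitem[BP94]{BP94} I. Benjamini and Y. Peres, Markov chains indexed by trees, \emph{Ann. Probab.} 22 (1994), 219--243.

\bibitem[Big77]{Big77} J. D. Biggins, Chernoff's theorem in the branching random walk, \emph{J. Appl. Probab.} 14 (1977), 630--636.

\bibitem[BKKS26]{BKKS26} J. Brieussel, R. Kaiser, M. Kl\"otzer and E. Sava-Huss, Phase transition for the asymptotic entropy of branching random walks on groups, arXiv:2607.20097.

\bibitem[CGM12]{CGM12} E. Candellero, L. A. Gilch and S. M\"uller, Branching random walks on free products of groups, \emph{Proc. Lond. Math. Soc.} 104 (2012), 1085--1120.

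\bibitem[Cor21]{Cor21} E. Corso, Large deviations for random walks on free products of finitely generated groups, \emph{Electron. J. Probab.} 26 (2021); arXiv:2004.02291.

\bibitem[DWY22]{DWY22} M. Dussaule, L. Wang and W. Yang, Branching random walks on relatively hyperbolic groups, arXiv:2211.07213.

\bibitem[GM06]{GM06} N. Gantert and S. M\"uller, The critical branching Markov chain is transient, \emph{Markov Process. Related Fields} 12 (2006), 805--814.

\bibitem[Haw81]{Haw81} J. Hawkes, Trees generated by a simple branching process, \emph{J. London Math. Soc.} 24 (1981), 373--384.

\bibitem[HL00]{HL00} I. Hueter and S. P. Lalley, Anisotropic branching random walks on homogeneous trees, \emph{Probab. Theory Related Fields} 116 (2000), 57--88.

\bibitem[KKKS26]{KKKS26} R. Kaiser, M. Kl\"otzer, K. Kolesko and E. Sava-Huss, Maximal and minimal displacement of supercritical branching random walks on free products of groups, arXiv:2603.13025.

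\bibitem[Kes59]{Kes59} H. Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959), 336--354.

\bibitem[Kin75]{Kin75} J. F. C. Kingman, The first birth problem for an age-dependent branching process, \emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem[LMW24]{LMW24} S. Lai, H. Ma and L. Wang, Multifractal spectrum of branching random walks on free groups, arXiv:2409.01346.

\bibitem[Lal93]{Lal93} S. P. Lalley, Finite range random walk on free groups and homogeneous trees, \emph{Ann. Probab.} 21 (1993), 2087--2130.

\bibitem[Lig96]{Lig96} T. M. Liggett, Branching random walks and contact processes on homogeneous trees, \emph{Probab. Theory Related Fields} 106 (1996), 495--519.

\bibitem[Lyo90]{Lyo90} R. Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem[SWX23]{SWX23} V. Sidoravicius, L. Wang and K. Xiang, Limit set of branching random walks on hyperbolic groups, \emph{Comm. Pure Appl. Math.} 76 (2023); arXiv:2007.13267.

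\bibitem[Woe00]{Woe00} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
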